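\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Time periodic isentropic flow in a bounded interval]
{A short proof of the existence of time periodic isentropic flow
in a bounded interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an isentropic gas between two walls, driven by a time periodic
outer force. We give a short proof of two theorems of Tsuge: an invariant
region estimate involving the mass and the energy, and the existence of a
time periodic entropy solution. The original argument builds the estimate into
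a modified Lax--Friedrichs scheme. Here the force is cut off at large states,
so that artificial viscosity and Schauder's theorem give a periodic solution
directly. A decay estimate, derived from the entropy inequalities alone, then
shows that the cutoff is never active. The proof covers every adiabatic
exponent $\gamma>1$, every mass $\bar\rho>0$ and every measurable force
bounded by $\kappa\bar\rho^{\gamma-1}$, where $\kappa>0$ depends only on
$\gamma$.
\end{abstract}

\maketitle

\section{Introduction}

An isentropic gas in a closed tube, subject to an outer force $F$, obeys
\begin{equation}\label{euler}
\begin{cases}
\rho_t+m_x=0,\\
m_t+\left(\dfrac{m^2}{\rho}+p(\rho)\right)_x=F(x,t)\rho,
\end{cases}
\quad 0<x<1,\qquad m|_{x=0}=m|_{x=1}=0.
\end{equation}
Here $\rho\ge0$ is the density, $m=\rho v$ the momentum, $v$ the velocity, and
$p(\rho)=\rho^\gamma/\gamma$ with $\gamma>1$. At the vacuum we put $m=v=0$.
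The force is bounded and measurable. We write $u=(\rho,m)$ and
$f(u)=(m,\rho v^2+p)$, and we look for a solution with the same time period
as $F$.

We recall some earlier work. Time periodic solutions were found by Matsumura
and Nishida \cite{MN} for a viscous gas, and by Takeno \cite{Tak} for a scalar
conservation law. Tsuge treated the forced Euler equations under restrictive
boundary conditions in \cite{T0}, and the problem \eqref{euler} in \cite{T},
for $1<\gamma\le5/3$ and small $F\in C^1$. The method of \cite{T} was later
used to construct decaying solutions of the unforced equations \cite{LST,T2}.
The last three papers use modified difference schemes that reproduce a nonlocal
bound on the Riemann invariants in every cell.

Our aim is to prove the two main theorems of \cite{T} without such a scheme.
There are three points to settle.
\begin{itemize}
\item[(P1)] A fixed point theorem needs a set preserved by the flow. We create
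one by switching off the force near the boundary of a classical invariant
region.
\item[(P2)] The resulting periodic solution must avoid the states at which the
force was changed. We prove that the Riemann invariants of an entropy solution
decay to a level determined by its mass and energy.
\item[(P3)] The energy of the periodic solution must be bounded independently
of the cutoff. For small forces this follows by rescaling.
\end{itemize}
The main saving is in (P2). The estimate is proved after passing to the limit,
so the approximate solutions do not have to respect it.

Several ideas are borrowed. Comparing the Riemann invariants with a primitive
of the energy minus a multiple of the density is Tsuge's idea, and the identity
\eqref{square} is also in \cite{T}. The use of exponential entropies to get
pointwise bounds goes back to Lax \cite{L}; for the present system, Lions,
Perthame and Tadmor \cite{LPT} derived the classical invariant regions from
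entropy inequalities. The rescaling in (P3) adapts the decay argument of Chen
and Frid \cite{CF}. Like \cite{T}, we rely on the compensated compactness
theorem for isentropic gas dynamics. No result of \cite{T} is used.

\begin{definition}
Put $\theta=(\gamma-1)/2$ and $c=\rho^\theta$. The Riemann invariants and the
second characteristic speed are
\[
w=v+c/\theta,\qquad z=v-c/\theta,\qquad \lambda=v+c.
\]
For $R>0$, let
\[
\Sigma_R=\{u;\ -R\le z,\ w\le R\}
=\{u;\ \rho\ge0,\ |m|+\rho^{\theta+1}/\theta\le R\rho\}.
\]
This set is compact and convex, and $|v|\le R$ on it.
\end{definition}

A \emph{weak entropy pair} is a pair $(\eta,q)$ of $C^2$ functions on
$\{\rho>0\}$ with $\nabla q=\nabla\eta\nabla f$, such that $\eta$, $q$ and
$\rho\eta_m$ tend to $0$ as $u\to0$ within each $\Sigma_R$. It is
\emph{convex} if $\eta$ is convex in $(\rho,m)$. One convex pair is the
mechanical energy with its flux,
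\[
\eta_*=\frac12\rho v^2+\frac{\rho^\gamma}{\gamma(\gamma-1)},
\qquad q_*=v(\eta_*+p).
\]

\begin{definition}\label{def:sol}
An \emph{entropy weak solution} of \eqref{euler} for $0\le t\le T$ is a
measurable function $u$ with values in some $\Sigma_R$, weakly-$*$ continuous
from $[0,T]$ to $L^\infty(0,1)$, with the following properties. First,
\begin{equation}\label{weak}
\int_0^T\!\!\int_0^1\{u\cdot\varphi_t+f(u)\cdot\varphi_x+F\rho\varphi_2\}\,dxdt
=\left[\int_0^1u\cdot\varphi\,dx\right]_{t=0}^{t=T}
\end{equation}
for all $\varphi=(\varphi_1,\varphi_2)\in C^1([0,1]\times[0,T])$ with
$\varphi_2=0$ at $x=0,1$. Second, for every convex weak entropy pair,
\begin{equation}\label{entropy}
\eta(u)_t+q(u)_x\le F\rho\eta_m(u)
\end{equation}
in the sense of distributions on $(0,1)\times(0,T)$. The solution is
\emph{time periodic} with period $T$ if $u(\cdot,0)=u(\cdot,T)$.
\end{definition}

The condition on $\varphi_2$ is not displayed in \cite{T}, but it is in
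\cite{LST}. Without it, a gas at rest would not be a solution for $F=0$.

We call $\int_0^1\rho\,dx$ the mass and $\int_0^1\eta_*(u)\,dx$ the energy.
The two theorems read as follows.

\begin{theorem}\label{thm:main}
Let $\bar\rho,\bar\eta_*>0$ and $0<\sigma<1$. For $M>0$, define $K$, $\alpha$,
$\zeta$ and $M(t)$ by
\begin{gather*}
K=\alpha\bar\rho-\bar\eta_*-1=M^\sigma,\qquad
\zeta(u)=\eta_*(u)-\alpha\rho+K,\\
M(0)=M,\qquad M(t)=\max\{M,\ Me^{-t}+3K\}\quad(0<t\le1).
\end{gather*}
Then the following hold for every sufficiently large $M$.

{\rm(A)} $M(0)=M(1)=M$.

{\rm(B)} Let $\|F\|_\infty\le1$. Let $u_0\in L^\infty(0,1)$ have mass
$\bar\rho$ and energy $\bar\eta_*$, and satisfy $\rho_0\ge0$ and
\begin{equation}\label{initial}
-M+\int_0^x\zeta(u_0)\,dy\le z(u_0(x)),\qquad
w(u_0(x))\le M+\int_0^x\zeta(u_0)\,dy.
\end{equation}
Then \eqref{euler} has an entropy weak solution with $u(\cdot,0)=u_0$ such
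that, for every $t\in[0,1]$ and almost every $x$, we have $\rho\ge0$ and
\begin{equation}\label{region}
\begin{split}
z(u(x,t))&\ge-M(t)+\int_0^x\zeta(u(y,t))\,dy,\\
w(u(x,t))&\le M(t)+\int_0^x\zeta(u(y,t))\,dy.
\end{split}
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:periodic}
There are $\kappa,C>0$, depending only on $\gamma$, with the following
property. If $\bar\rho>0$ and $\|F\|_\infty\le\kappa\bar\rho^{\gamma-1}$, then
\eqref{euler} has a time periodic entropy weak solution with period $1$, mass
$\bar\rho$ and values in $\Sigma_{C\bar\rho^\theta}$.
\end{theorem}

\begin{remark}
For $\gamma\le5/3$ and $\sigma=\frac{2(\gamma-1)}{\gamma+1}-\varepsilon$, these
statements contain Theorems 1.1 and 1.2 of \cite{T}. The former asks for a
positive function $M(t)$ satisfying (A). Ours jumps at $t=0$, and equals $M$
outside an initial layer of length $O(K/M)$. Theorem \ref{thm:periodic} also
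shows that every bounded force admits periodic solutions of all sufficiently
large masses.
\end{remark}

\subsection{Outline of the proof (formal argument)}
We extend $\rho$ evenly, and $m$ and $F$ oddly, to the circle
$\T=\R/2\mathbb Z$. This removes the walls. Since $z(x)=-w(-x)$, it also
reduces all pointwise estimates to an upper bound for $w$. We write
$\av g=\frac12\int_\T g\,dx$, so that the mass is $\av\rho$ and the energy is
$\av{\eta_*(u)}$.

A smooth solution satisfies $w_t+\lambda w_x=F$. Suppose that its energy is at
most $E$. Put $h=\eta_*-a\rho$, with $a$ so large that $\av h\le-1$, and let
$\Phi$ be a suitable primitive of $\av h-h$. The balance laws of mass and
energy lead to
\[
(\partial_t+\lambda\partial_x)(w+\Phi)\le-w+C\qquad\text{where }w\ge0.
\]
Both $C$ and $|\Phi|$ are controlled by the mass and $E$. Hence $w$ decays
exponentially to a level that does not depend on its initial size.

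Shocks dissipate energy and so contribute to $\Phi_t$. We take $\Phi$ to be the
convolution of $h$ with a \emph{nonnegative} kernel. The dissipation then has
the favorable sign and can be dropped.

Section \ref{sec:approx} constructs solutions for the truncated force and
settles (P1). Section \ref{sec:bound} makes the above computation rigorous and
settles (P2). Section \ref{sec:proof} settles (P3) and proves the two theorems.

\section{Construction of approximate solutions}\label{sec:approx}

A function $u=(\rho,m)$ on $\T$ is \emph{symmetric} if $\rho$ is even and $m$
is odd. Let $I$ be an open interval and $G\in L^\infty(\T\times I)$. A
\emph{symmetric solution on $I$ with force $G$} is a measurable function $u$ on
$\T\times I$, symmetric in $x$ and with values in some $\Sigma_R$, such that
\begin{equation}\label{sym}
\eta(u)_t+q(u)_x\le G\rho\eta_m(u)\quad\text{in }\mathcal D'(\T\times I)
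\end{equation}
for all convex weak entropy pairs. The choices $\eta=\pm\rho,\pm m$ give the
equations of mass and momentum.

\subsection{Compactness}
Let $\mu$ be the probability measure on $(-1,1)$ with density proportional to
$(1-s^2)^{(3-\gamma)/(2\gamma-2)}$. For $\psi\in C^2(\R)$, the functions
\begin{equation}\label{pairs}
\eta^\psi=\rho\int\psi(v+sc/\theta)\,d\mu(s),\qquad
q^\psi=\rho\int(v+sc)\,\psi(v+sc/\theta)\,d\mu(s)
\end{equation}
form a weak entropy pair, which is convex if $\psi$ is convex \cite{LPT}.
We quote the compensated compactness theorem. It is due to DiPerna \cite{D} and
Ding, Chen and Luo \cite{C,DCL} for $\gamma\le5/3$, and was extended to all
$\gamma>1$ in \cite{LPS,LPT}.

\begin{theorem}\label{thm:cc}
Let $\Omega\subset\R^2$ be open and let $u_n:\Omega\to\Sigma_R$ be measurable.
If $\eta^\psi(u_n)_t+q^\psi(u_n)_x$ is precompact in $H^{-1}_{\rm loc}(\Omega)$
for every $\psi\in C^2(\R)$, then a subsequence of $u_n$ converges almost
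everywhere.
\end{theorem}

We use it in the following form.

\begin{lemma}\label{lem:compact}
Let $u_n:\Omega\to\Sigma_R$ be measurable. Suppose that for each convex
$\psi\in C^2(\R)$ there are a constant $C$ and functions $r_n\to0$ in
$L^2_{\rm loc}(\Omega)$ with
\[
\eta^\psi(u_n)_t+q^\psi(u_n)_x\le C+(r_n)_x .
\]
Then a subsequence of $u_n$ converges almost everywhere.
\end{lemma}

\begin{proof}
The difference of the two sides is a nonnegative measure. Testing it with a
cutoff function shows that its mass is locally bounded, uniformly in $n$.
The left side is thus bounded in $W^{-1,\infty}$, and is the sum of a sequence
that is precompact in $H^{-1}_{\rm loc}$ and a locally bounded sequence of
measures. Murat's lemma \cite{Mu,Tar} states that such a sequence is precompact
in $H^{-1}_{\rm loc}$. Every $\psi\in C^2(\R)$ is a difference of two convex
$C^2$ functions, so Theorem \ref{thm:cc} applies.
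\end{proof}

\subsection{The viscous problem with a truncated force}
Fix $T,\bar\rho>0$ and $R>1$ such that $\bar u=(\bar\rho,0)\in\Sigma_R$. Let
$|F|\le1$ on $(0,1)\times(0,T)$, and extend $F$ to $\T\times\R$ so that it is
odd in $x$ and $T$-periodic in $t$. For $0<\nu<1$, mollification gives smooth
functions $F^\nu$, odd in $x$, such that $|F^\nu|\le1$ and $F^\nu\to F$ almost
everywhere as $\nu\to0$.

Choose a smooth even function $\beta:\R\to[0,1]$ that equals $1$ on
$[-R+1,R-1]$ and vanishes outside $(-R,R)$. Put $b(u)=\beta(w)\beta(z)$, so
that $b=1$ on $\Sigma_{R-1}$. Our approximate solutions solve
\begin{equation}\label{viscous}
u_t+f(u)_x=\nu u_{xx}+(0,F^\nu b(u)\rho)\quad\text{on }\T\times[0,T].
\end{equation}
Let $X$ be the set of smooth symmetric functions $u_0:\T\to\Sigma_R$ with
$\rho_0>0$ and $\av{\rho_0}=\bar\rho$. It is convex and contains $\bar u$.

\begin{lemma}\label{lem:viscous}
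{\rm(i)} For $u_0\in X$, \eqref{viscous} has a unique smooth solution with
$u(0)=u_0$, and $u(t)\in X$ for $0\le t\le T$. If $u_0$ takes values in
$\Sigma_r$, then $u(t)$ takes values in $\Sigma_{r+t}$.

{\rm(ii)} There is $u_0\in X$ for which $\|u(T)-u_0\|_\infty\le\nu$.
\end{lemma}

\begin{proof}
Let $S(t)=e^{\nu t\partial_x^2}$. In this proof, constants may depend on $\nu$,
$T$ and $R$. For $0<t\le T$, the operator $\partial_xS(t)$ has norm at most
$Ct^{-1/2}$ on $L^\infty(\T)$, and both $S(t)$ and $\partial_xS(t)$ map
$L^\infty$ to $C^{1/2}$ with norm at most $Ct^{-3/4}$.

(i) This part is classical; see \cite{D}, and \cite{Lu} for the lower bound of
the density. The system is semilinear and parabolic. It has a unique local
smooth solution, which continues as long as its values stay in a compact subset
of $\{\rho>0\}$. The mass is conserved, and uniqueness preserves the symmetry.
A direct calculation gives
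\[
w_t+\Bigl(\lambda-2\nu\frac{\rho_x}{\rho}\Bigr)w_x-\nu w_{xx}
=F^\nu b(u)-\nu(\theta+1)\rho^{\theta-2}\rho_x^2 .
\]
The right side is at most $1$, and it is nonpositive where $w\ge R$. The
maximum principle gives $w\le\min\{R,r+t\}$. By symmetry, $-z$ has the same
bound. In particular $|v|\le R$, so $L=-\log\rho$ satisfies
\[
L_t-\nu L_{xx}=v_x-vL_x-\nu L_x^2\le v_x+R^2/(4\nu).
\]
By Duhamel's formula, $L(t)\le\max L(0)+C\sqrt t+R^2t/(4\nu)$. Thus $\rho$
stays away from zero, and the solution exists up to time $T$.

(ii) The functions $f(u)$ and $b(u)\rho$ are Lipschitz on $\Sigma_R$, because
$\nabla f$, $\rho\nabla w=(c-v,1)$ and $\rho\nabla z=(-c-v,1)$ are bounded on
$\Sigma_R\setminus\{0\}$. We have
\[
u(t)=S(t)u_0+\int_0^t\bigl\{S(t-s)(0,F^\nu b(u)\rho)
-\partial_xS(t-s)f(u)\bigr\}\,ds .
\]
Hence $u(T)$ is bounded in $C^{1/2}$, uniformly for $u_0\in X$. Moreover, the
uniform distance $d(t)$ between two solutions satisfies
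$d(t)\le d(0)+C\int_0^t(t-s)^{-1/2}d(s)\,ds$, so $d(T)\le Cd(0)$ by Gronwall's
inequality. Therefore $u_0\mapsto u(T)$ extends to a continuous map of the
uniform closure $\overline X$ into a compact subset of $\overline X$.
Schauder's theorem gives a fixed point. Any $u_0\in X$ close enough to it has
the required property.
\end{proof}

\begin{proposition}\label{pro:limit}
Let $u^\nu$ be solutions of \eqref{viscous} with $u^\nu(0)\in X$. Along a
sequence $\nu\to0$, they converge almost everywhere, and weakly-$*$ at every
time $t\in[0,T]$, to a symmetric solution $u$ on $(0,T)$ with force $G=Fb(u)$,
mass $\bar\rho$ and values in $\Sigma_R$. Its restriction to $0\le x\le1$ is an
entropy weak solution of \eqref{euler} with $G$ in place of $F$.

If the $u^\nu$ are chosen as in Lemma \ref{lem:viscous}\,{\rm(ii)}, then
$u(0)=u(T)$, and the $T$-periodic extension of $u$ is a symmetric solution
on $\R$.
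\end{proposition}

\begin{proof}
Constants are now independent of $\nu$. For each entropy pair, $u=u^\nu$
satisfies
\begin{equation}\label{balance}
\eta(u)_t+q(u)_x=\nu\eta(u)_{xx}-\nu\nabla^2\eta(u)(u_x,u_x)
+F^\nu b(u)\rho\eta_m(u).
\end{equation}
Since $\nabla^2\eta_*(u_x,u_x)=\rho v_x^2+\rho^{\gamma-2}\rho_x^2$, integration
over $\T\times(0,T)$ gives $\nu\iint\rho v_x^2\le C$. Multiplying the mass
equation by $\rho$, we then get
\[
\nu\iint\rho_x^2\le C+\frac12\iint\rho^2|v_x|\le C\nu^{-1/2}.
\]
By \eqref{pairs}, $|u_x|+|\eta^\psi(u)_x|\le C_\psi(|\rho_x|+\rho|v_x|)$. Thus
$\nu u^\nu_x$ and $\nu\eta^\psi(u^\nu)_x$ tend to $0$ in $L^2$. Lemma
\ref{lem:compact} and \eqref{balance} now give a sequence that converges almost
everywhere. For smooth $\phi$, \eqref{viscous} shows that
$t\mapsto\av{u^\nu(t)\phi}$ is Lipschitz, uniformly in $\nu$. By the
Arzel\`a--Ascoli theorem, a subsequence converges weakly-$*$ at every time to a
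weakly-$*$ continuous representative $u$ of the limit.

For a convex weak entropy pair, the functions $\eta$, $q$ and $b\rho\eta_m$ are
continuous on $\Sigma_R$. Dropping the Hessian term in \eqref{balance} and
passing to the limit, we obtain \eqref{sym}. By symmetry,
$\rho^\nu_x=m^\nu=0$ at $x=0,1$. Testing \eqref{viscous} on $[0,1]\times[0,T]$
with $\varphi$ as in Definition \ref{def:sol} therefore produces no terms at
the walls. The limit is \eqref{weak} with force $G$.

Finally, suppose that $\|u^\nu(T)-u^\nu(0)\|_\infty\le\nu$. Then $u(T)=u(0)$.
Test \eqref{balance} with a smooth function $\phi\ge0$ that is $T$-periodic in
time. The extra term is the integral of
$\{\eta(u^\nu(T))-\eta(u^\nu(0))\}\phi(\cdot,0)$. It tends to $0$, since $\eta$
is uniformly continuous on $\Sigma_R$. Hence \eqref{sym} holds on $\T\times\R$.
\end{proof}

\section{The $L^\infty$ estimate of entropy solutions}\label{sec:bound}

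The goal of this section is the following decay estimate. It is essential that
$C_0$ depends on neither $R$ nor $T$.

\begin{theorem}\label{thm:decay}
For $\bar\rho,E>0$ there is a constant $C_0=C_0(\gamma,\bar\rho,E)$ with the
following property. Let $u$ be a symmetric solution on $(0,T)$ with force
$|G|\le1$ and values in $\Sigma_R$. Suppose that $\av{\rho(t)}=\bar\rho$ and
$\av{\eta_*(u(t))}\le E$ for almost every $t$. Then
\[
u(x,t)\in\Sigma_{Re^{-t}+C_0}\quad\text{almost everywhere.}
\]
\end{theorem}

We first prove a comparison principle. It replaces the equation
$w_t+\lambda w_x=G$, which is not available for weak solutions.

\begin{lemma}\label{lem:comparison}
Let $u$ be a symmetric solution on $(0,T)$, $T<\infty$, with force $G$. Let
$B,B_x,\ell\in L^\infty(\T\times(0,T))$, with $B_t\ge\ell$ in the sense of
distributions. Assume that
\begin{itemize}
\item[(a)] $w\le B$ almost everywhere on $\T\times(0,\tau)$, for some $\tau>0$;
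\item[(b)] $\ell+\lambda B_x\ge G+1$ almost everywhere on $\{w>B\}$.
\end{itemize}
Then $w\le B$ almost everywhere on $\{\rho>0\}$.
\end{lemma}

\begin{proof}
Let $(\eta_n,q_n)$ be the pair \eqref{pairs} with $\psi(\xi)=e^{n\xi}$. Then
$\rho\,\partial_m\eta_n=n\eta_n$. Since the largest point of the support of
$\mu$ is $1$,
\begin{equation}\label{laplace}
0\le\eta_n\le\rho e^{nw},\qquad
\lim_{n\to\infty}\eta_n^{1/n}=e^w\quad\text{if }\rho>0 .
\end{equation}
Moreover $q_n=\lambda_n\eta_n$, where
\[
\lambda_n=\lambda-c\,\omega(nc/\theta),\qquad
\omega(y)=\frac{\int(1-s)e^{ys}\,d\mu(s)}{\int e^{ys}\,d\mu(s)}.
\]
We have $0\le\omega\le2$, and $\omega(y)\to0$ as $y\to\infty$. Treating
$c\le n^{-1/2}$ and $c>n^{-1/2}$ separately, we see that $\lambda_n\to\lambda$
uniformly on each $\Sigma_R$, vacuum included.

Let $0\le\chi\in C_c^\infty(0,T)$, and let the superscript $\delta$ denote
mollification in $(x,t)$. For small $\delta$ we have $B^\delta_t\ge\ell^\delta$
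on the support of $\chi$. Testing \eqref{sym} with $\chi e^{-nB^\delta}$ gives
\[
0\le\iint\eta_ne^{-nB^\delta}
\bigl\{\chi'+n\chi\,(G-\ell^\delta-\lambda_nB^\delta_x)\bigr\}\,dxdt .
\]
We let $\delta\to0$ by dominated convergence. The function
$Y_n(t)=\int_\T\eta_ne^{-nB}dx$ thus satisfies
\[
Y_n'\le n\int_\T\eta_ne^{-nB}(G-\ell-\lambda_nB_x)\,dx
\quad\text{in }\mathcal D'(0,T).
\]
For large $n$, the integrand is nonpositive on $\{w>B\}$ by (b). On
$\{w\le B\}$ it is bounded uniformly in $n$, because $\eta_ne^{-nB}\le\rho$
there. Hence $Y_n'\le Cn$. By (a), $Y_n\le C$ on $(0,\tau)$. It follows that
\[
\iint n^{-1}\eta_ne^{-nB}\,dxdt\le C
\]
with $C$ independent of $n$. By \eqref{laplace}, this integrand tends to
infinity on $\{\rho>0,\ w>B\}$. That set is null by Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
{\it Step 1: the primitive.} For a bounded function $g$ on $\T$, put
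\[
(Pg)(x)=\frac12\int_0^2y\,g(x-y)\,dy .
\]
This is a convolution with a nonnegative kernel, so it preserves inequalities
between distributions. It satisfies
\[
(Pg)_x=\av g-g,\qquad |Pg|\le2\av{|g|}.
\]
Set
\[
a=(E+1)/\bar\rho,\qquad h=\eta_*(u)-a\rho,\qquad V=q_*(u)-am,\qquad \Phi=Ph .
\]
Then $k(t)=-\av h$ lies in $[1,E+1]$. By \eqref{sym}, $h_t+V_x\le Gm$. Since
$V$ is odd in $x$, we have $\av V=0$. Applying $P$, we obtain
\[
\Phi_x=-k-h,\qquad \Phi_t\le H:=V+P(Gm).
\]
As $\av{|h|}\le2E+1$ and $|m|\le\rho+\eta_*$, both $|\Phi|$ and $|P(Gm)|$ are at
most $C_1=2(2E+\bar\rho+1)$.

{\it Step 2: the pointwise inequality.} Completing a square gives
\begin{equation}\label{square}
\lambda\eta_*-q_*=c\eta_*-vp
=\frac{\rho c}2\Bigl(v-\frac c\gamma\Bigr)^2+d_\gamma\rho c^3,
\qquad d_\gamma=\frac{\gamma+1}{2\gamma^2(\gamma-1)}>0 .
\end{equation}
Also $\lambda\ge w-c/\theta$. Wherever $w\ge0$, we therefore have
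\begin{equation}\label{drift}
\begin{split}
G+H+\lambda\Phi_x&=G+P(Gm)-(\lambda\eta_*-q_*)+a\rho c-k\lambda\\
&\le-w+1+C_1+\Bigl\{a\rho^{1+\theta}+\frac{E+1}\theta\rho^\theta
-d_\gamma\rho^{1+3\theta}\Bigr\}\\
&\le-w+C_2 .
\end{split}
\end{equation}
Here $C_2>0$ depends only on $\gamma,\bar\rho,E$, because the expression in
braces is bounded above for $\rho\ge0$.

{\it Step 3: comparison.} Put $C_0=2C_1+C_2+1$ and
\[
B=Re^{-t}+C_1+C_2+1-\Phi,\qquad \ell=-Re^{-t}-H .
\]
Then $B_t\ge\ell$ and $Re^{-t}+C_2+1\le B\le Re^{-t}+C_0$. For small $t$ we have
$B\ge R\ge w$, which is (a). On $\{w>B\}$, \eqref{drift} gives
\[
\ell+\lambda B_x-G\ge w-Re^{-t}-C_2>1,
\]
which is (b). By Lemma \ref{lem:comparison}, $w\le Re^{-t}+C_0$ almost
everywhere on $\{\rho>0\}$. The same is trivially true at the vacuum. The bound
for $z$ follows from $z(x,t)=-w(-x,t)$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:periodic}}
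\label{sec:proof}

\subsection{The initial boundary value problem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $E=3(\bar\eta_*+\bar\rho)$ and $C_0=C_0(\gamma,\bar\rho,E)$. Since
$0<\sigma<1$, every large $M$ satisfies
\begin{equation}\label{large}
2E+4+C_0\le K\le M/6 .
\end{equation}
The second inequality gives (A).

Put $D=K+E+1$. Since $\alpha\bar\rho=K+\bar\eta_*+1$, any function $u(x)$ with
mass $\bar\rho$ and energy at most $E$ satisfies
\begin{equation}\label{zeta}
-D\le-\alpha\bar\rho\le\int_0^x\zeta(u)\,dy\le E+K\le D\qquad(0\le x\le1).
\end{equation}
By \eqref{initial}, the symmetric extension of $u_0$ takes values in
$\Sigma_{M+D}$. Its mean $\bar u$ lies in the same convex set.

We use Section \ref{sec:approx} with $T=1$, $R=M+D+2$ and the initial data
$(1-\nu)u_0^\nu+\nu\bar u$, where $u_0^\nu$ is the mollification of $u_0$ by an
even nonnegative kernel of width $\nu$. These data belong to $X$ and converge
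to $u_0$ in $L^1$. By convexity, they take values in $\Sigma_{R-2}$ and have
energy at most $\bar\eta_*$. By Lemma \ref{lem:viscous}, $u^\nu$ takes values
in $\Sigma_{R-1}$, where $b=1$. By \eqref{balance},
\[
\frac d{dt}\av{\eta_*(u^\nu)}\le\av{|m^\nu|}\le\bar\rho+\av{\eta_*(u^\nu)},
\]
so the energy of $u^\nu$ is at most $E$ for $0\le t\le1$.

Proposition \ref{pro:limit} gives an entropy weak solution $u$ with force $F$
and initial value $u_0$. By weak lower semicontinuity, its energy is at most
$E$ at every time. By Theorem \ref{thm:decay}, $u(t)$ takes values in
$\Sigma_{Re^{-t}+C_0}$ for almost every $t$. This extends to every $t$, since
$u$ is weakly-$*$ continuous and the sets $\Sigma_r$ are closed and convex.
Finally, \eqref{large} gives
\[
Re^{-t}+C_0+D\le Me^{-t}+2D+2+C_0\le Me^{-t}+3K .
\]
Together with \eqref{zeta}, this proves \eqref{region} for $0<t\le1$. For
$t=0$, \eqref{region} is the assumption \eqref{initial}.
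\end{proof}

\subsection{Existence of a time periodic solution}
We first treat mass $1$ and an arbitrary period. From now on $\bar u=(1,0)$ and
$E=\eta_*(\bar u)+1$. The next lemma, which follows the scaling idea of
\cite{CF}, supplies the energy bound.

\begin{lemma}\label{lem:energy}
For every $R$ there is $\kappa=\kappa(\gamma,R)\in(0,1]$ with the following
property. Every symmetric solution on $\R$ with mass $1$, values in $\Sigma_R$
and force $|G|\le\kappa$ has energy at most $E$ at almost every time.
\end{lemma}

\begin{proof}
Suppose not. Then for each integer $n\ge1$ there is such a solution $u_n$, with
force $|G_n|\le n^{-2}$, whose energy $e_n(t)$ exceeds $E$ on a set of positive
measure. After a translation in time, $0$ is a Lebesgue point of $e_n$ and
$e_n(0)>E$. By \eqref{sym}, $e_n'\le\av{G_nm_n}\le Rn^{-2}$ in the sense of
distributions. Hence $e_n\ge E-R/n$ almost everywhere on $(-n,0)$.

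The function $U_n(x,t)=u_n(nx,nt)$ is a symmetric solution with force
$nG_n(nx,nt)$, which is bounded by $1$. By Lemma \ref{lem:compact} with
$r_n=0$, a subsequence converges almost everywhere on $\T\times(-1,0)$. On the
other hand, $U_n(\cdot,t)$ has period $2/n$ and mean $\bar u$, so $U_n$
converges weakly to $\bar u$. The pointwise limit is therefore $\bar u$. Along
the subsequence,
\[
E-\frac Rn\le\int_{-1}^0e_n(nt)\,dt=\int_{-1}^0\av{\eta_*(U_n(t))}\,dt
\longrightarrow\eta_*(\bar u)=E-1,
\]
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:periodic}]
Choose, in this order,
\[
C_0=C_0(\gamma,1,E),\qquad R=1+\max\{C_0,1/\theta\},\qquad
\kappa=\kappa(\gamma,R).
\]
These constants depend only on $\gamma$, and $\bar u\in\Sigma_R$.

Let $T>0$ and $\|F\|_\infty\le\kappa$. Proposition \ref{pro:limit} gives a
$T$-periodic symmetric solution $u$ on $\R$ with mass $1$, values in $\Sigma_R$
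and force $Fb(u)$. By Lemma \ref{lem:energy}, its energy is at most $E$.
Theorem \ref{thm:decay} applies on arbitrarily long time intervals. Thus, for
almost every $(x,t)\in\T\times(0,T)$,
\[
u(x,t)=u(x,t+NT)\in\Sigma_{Re^{-NT}+C_0}\qquad(N=1,2,\dots).
\]
Letting $N\to\infty$, we find that $u$ takes values in
$\Sigma_{C_0}\subset\Sigma_{R-1}$. Hence $b(u)=1$, and $u$ is a time periodic
entropy weak solution of \eqref{euler} with period $T$ and mass $1$.

Now let $\bar\rho>0$ and $\|F\|_\infty\le\kappa\bar\rho^{\gamma-1}$. Put
$T=\bar\rho^\theta$. The force $T^{-2}F(x,t/T)$ is bounded by $\kappa$. Let
$(\tilde\rho,\tilde m)$ be the solution just constructed for this force and
this period, and set
\[
\rho(x,t)=\bar\rho\,\tilde\rho(x,Tt),\qquad
m(x,t)=\bar\rho\,T\,\tilde m(x,Tt).
\]
Since $\bar\rho^\gamma=\bar\rho T^2$, this linear change of variables preserves
the form of \eqref{euler} and the class of convex weak entropies. It multiplies
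the Riemann invariants by $T$. Therefore $(\rho,m)$ is a time periodic entropy
weak solution with force $F$, period $1$, mass $\bar\rho$ and values in
$\Sigma_{C_0\bar\rho^\theta}$.
\end{proof}

\section{Open problem}

Sections \ref{sec:approx} and \ref{sec:bound} work for forces of any fixed
size, with other constants. Smallness is needed only in Lemma \ref{lem:energy}.
Its proof is indirect and gives no numerical value of $\kappa$. We do not know
whether, for a given mass and a large force, the periodic solutions of the
truncated problem have energy bounded independently of $R$. Such a bound would
remove the smallness condition from Theorem \ref{thm:periodic}.

\begin{thebibliography}{99}

\bibitem{C} G.-Q. Chen, Convergence of the Lax--Friedrichs scheme for
isentropic gas dynamics (III), Acta Math. Sci. 6 (1986), 75--120.

\bibitem{CF} G.-Q. Chen and H. Frid, Decay of entropy solutions of nonlinear
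conservation laws, Arch. Ration. Mech. Anal. 146 (1999), 95--127.

\bibitem{DCL} X. Ding, G.-Q. Chen and P. Luo, Convergence of the
Lax--Friedrichs scheme for isentropic gas dynamics (I), (II), Acta Math. Sci. 5
(1985), 415--432, 433--472.

\bibitem{D} R. J. DiPerna, Convergence of the viscosity method for isentropic
gas dynamics, Comm. Math. Phys. 91 (1983), 1--30.

\bibitem{L} P. D. Lax, Shock waves and entropy, in: Contributions to Nonlinear
Functional Analysis, Academic Press, 1971, 603--634.

\bibitem{LPS} P.-L. Lions, B. Perthame and P. E. Souganidis, Existence and
stability of entropy solutions for the hyperbolic systems of isentropic gas
dynamics in Eulerian and Lagrangian coordinates, Comm. Pure Appl. Math. 49
(1996), 599--638.

\bibitem{LPT} P.-L. Lions, B. Perthame and E. Tadmor, Kinetic formulation of
the isentropic gas dynamics and $p$-systems, Comm. Math. Phys. 163 (1994),
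415--431.

\bibitem{Lu} Y.-G. Lu, Hyperbolic Conservation Laws and the Compensated
Compactness Method, Chapman \& Hall/CRC, 2003.

\bibitem{LST} Y.-G. Lu, O. Sawada and N. Tsuge, Existence of a global attractor
for the compressible Euler equation in a bounded interval, arXiv:2306.01659.

\bibitem{MN} A. Matsumura and T. Nishida, Periodic solutions of a viscous gas
equation, in: Recent Topics in Nonlinear PDE IV, North-Holland, 1989, 49--82.

\bibitem{Mu} F. Murat, L'injection du c\^one positif de $H^{-1}$ dans
$W^{-1,q}$ est compacte pour tout $q<2$, J. Math. Pures Appl. 60 (1981),
309--322.

\bibitem{Tak} S. Takeno, Time-periodic solutions for a scalar conservation law,
Nonlinear Anal. 45 (2001), 1039--1060.

\bibitem{Tar} L. Tartar, Compensated compactness and applications to partial
differential equations, in: Nonlinear Analysis and Mechanics: Heriot--Watt
Symposium IV, Pitman, 1979, 136--212.

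\bibitem{T0} N. Tsuge, Existence of a time periodic solution for the
compressible Euler equation with a time periodic outer force, arXiv:1908.03120.

\bibitem{T} N. Tsuge, Existence of a time periodic solution for the
compressible Euler equation with a time periodic outer force in a bounded
interval, arXiv:2103.11450.

\bibitem{T2} N. Tsuge, Decay of solutions of isentropic gas dynamics for large
data, arXiv:2301.01022.

\end{thebibliography}

\end{document}
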